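\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Q}{\mathbb{Q}}

\title{Symmetric powers and deformed diagonal harmonics of $G(m,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bergeron, Borie and Thi\'ery conjectured that, for a formal parameter $q$, the $q$-deformed diagonal harmonics of the reflection group $G(m,n)$ are isomorphic to the classical diagonal harmonics. We disprove this conjecture. It fails for every $m\geq 2$, every number $\ell\geq 2$ of sets of variables and all sufficiently large $n$, and the two dimensions differ by at least a constant multiple of $n^3$. One counterexample is the Weyl group of type $B_{43}$ with two sets of variables. The proof identifies certain multiplicities in the harmonics with the nullities of powers of a single operator, the degree-less lift, in the sense of Turek and Wang, of an explicit map $V\to\Sym^2 V$.
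\end{abstract}
\maketitle

\section{Introduction}\label{se:intro}
Let $m$, $n$ and $\ell$ be positive integers, $K$ be a field of characteristic $0$ containing a primitive $m$th root of unity, and $q\in K$. The group $G(m,n)$ of $n\times n$ monomial matrices whose non-zero entries are $m$th roots of unity acts on the polynomials in $\ell$ sets of variables $x_{i1},\dots,x_{in}$, where $1\leq i\leq \ell$, in the same way on each set. Write $\partial_{ij}=\partial/\partial x_{ij}$ and $\vartheta_j=\sum_i x_{ij}\partial_{ij}$. The space $\Har_q$ of \textit{deformed diagonal harmonics} is the common kernel of the operators
\begin{equation}\label{eq:operators}
\sum_{j=1}^n (1+q\vartheta_j)\,\partial_{1j}^{d_1}\cdots\partial_{\ell j}^{d_\ell},
\qquad d_1+\dots+d_\ell\in\{m,2m,3m,\dots\}.
\end{equation}
Thus $\Har_0$ is the finite-dimensional space of classical diagonal harmonics. We call $q$ \textit{formal} if it is transcendental over $\Q$. Bergeron, Borie and Thi\'ery \cite[Conjecture~1.1]{BBT} conjectured that $\Har_q\cong\Har_0$ as graded $G(m,n)$-modules for all $m$, $n$ and $\ell$ whenever $q$ is formal. We show that this is false.

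Suppose that $\ell=2$, and call the variables $x_j$ and $y_j$. The operators $\sE=\sum_j y_j\partial_{x_j}$ and $\sF=\sum_j x_j\partial_{y_j}$ make $\Har_q$ an $\mathfrak{sl}_2$-module. Let $\chi$ be the linear character by which $G(m,n)$ acts on $x_1x_2\cdots x_n$. We write $\mu_q(\lambda_1,\lambda_2)$ for the dimension of the space of those elements of the $\chi$-component of $\Har_q$ which are killed by $\sE$ and have degree $\lambda_1$ in the $y_j$ and degree $\lambda_2$ in the $x_j$.

Let $V$ be a vector space with basis $c_1,c_2,\dots$, and let $V_{k,r}\leq\Sym^r V$ be spanned by the monomials $c_{i_1}\cdots c_{i_r}$ with $i_1+\dots+i_r=k$. For $\alpha,\beta\in K$, define $\zeta_{\alpha,\beta}:V\to\Sym^2V$ by
\[
\zeta_{\alpha,\beta}(c_k)=\sum_{\substack{i+j=k\\ i,j\geq 1}}(1+\alpha i)(1+\beta j)\,c_ic_j,
\]
and let $\xi_{\alpha,\beta}$ be its degree-less lift to $\Sym V$ (see \Cref{se:lifts}). Our first theorem expresses the numbers $\mu_q$ in terms of this one operator.

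\begin{theorem}\label{th:reduction}
Suppose that $m\geq 2$, $\ell=2$ and $q\neq -1$, and let $\beta=mq/(1+q)$. Let $k$ and $r$ be non-negative integers such that $s=n-mk-2r+1$ is positive. Then
\[
\mu_q(n-r,\,mk+r)=\dim\ker\bigl(\xi_{m,\beta}^{\,s}:V_{k,r}\to V_{k,r+s}\bigr).
\]
\end{theorem}

The classical harmonics correspond to $\beta=0$. Already for $r=2$, the powers of $\xi_{m,0}$ have smaller rank than those of $\xi_{m,\beta}$ for a general $\beta$. To state by how much, for an integer $e\geq 6$ let $\bar e$ be the largest even integer not exceeding $e$, and put
\[
\delta(e)=\Bigl\lfloor\frac{\bar e-2}{3}\Bigr\rfloor-(e-\bar e).
\]
This is positive for $e=6$ and for all $e\geq 8$.

\begin{theorem}\label{th:gap}
Suppose that $m\geq 2$, $\ell=2$ and $q$ is formal. Let $e\geq 6$ and $k\geq 3e-2$ be integers, and let $n=(m+1)k-e+1$. Then
\[
\mu_0(n-2,\,mk+2)-\mu_q(n-2,\,mk+2)\geq\delta(e).
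\]
\end{theorem}

\begin{corollary}\label{co:false}
Suppose that $m\geq 2$, $\ell\geq 2$ and $q$ is formal. If $n=16m+11$ or $n\geq 3m^2+24m+15$, then $\dim\Har_q<\dim\Har_0$. In particular, the conjecture of Bergeron, Borie and Thi\'ery is false. Moreover, there is a constant $C>0$, depending only on $m$, such that $\dim\Har_0-\dim\Har_q\geq Cn^3$ for all sufficiently large $n$.
\end{corollary}

For the Weyl groups $B_n=G(2,n)$, the conjecture therefore fails when $n=43$ and when $n\geq 75$. These ranks are far beyond the cases tested in \cite{BBT}.

\subsection*{Background}

The problem goes back to the rational hit conjecture of Wood \cite{Wood}, which concerns the action of the rational Steenrod algebra on polynomials. In our notation it is the case $m=\ell=q=1$. Hivert and Thi\'ery \cite{HT} introduced the parameter $q$ and conjectured that, for $m=\ell=1$, the space $\Har_q$ is the graded regular representation of $\sym{n}$ unless $q$ is one of certain negative rational numbers. Bergeron, Garsia and Wallach \cite{BGW} studied variants of these operators, and D'Adderio and Moci \cite{DM} constructed additional harmonics at exceptional values of $q$.

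The extension to arbitrary $m$ and $\ell$ was proposed in \cite{BBT}. It is observed there that $\dim\Har_q\leq\dim\Har_0$ for formal $q$. The conjecture is verified there for $G(m,2)$ when $\ell=1$ or $m\leq 5$, and for $\sym{n}$ when $n\leq 4$. Recently, Dotsenko \cite{Dot} proved Wood's conjecture, a slight weakening of the conjecture of Hivert and Thi\'ery, and a version of Wood's conjecture for the non-exceptional complex reflection groups, which is a version of the conjecture of \cite{BBT}. The hit conjectures concern one set of variables, and \Cref{co:false} shows that they do not extend to two sets when $m\geq 2$. We know of no earlier counterexample to the conjecture of \cite{BBT}.

Our notion of lift comes from the work of Turek and Wang \cite{TW} on symmetric powers of modular representations. They lift a map between two symmetric powers to an operator on the whole symmetric algebra, and they obtain splitting maps from the fact that a commutator of two lifts acts by scalars. Similarly, we view the operators \eqref{eq:operators} as lifts and split them off one at a time. What remains is the lift of $\zeta_{m,\beta}$, which plays a role similar to that of their map $x_i\mapsto x_i^2/2$. The lifts that we need are derivations and multiplications, and for these the splitting step is the classical slice theorem \cite[Chapter~1]{Fre}. The other classical ingredients are the method of characteristics, Lagrange inversion \cite{Ges} and Dixon's identity \cite{Bai}.

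\subsection*{Outline}

\Cref{se:lifts} introduces the lifts and contains the proof of \Cref{th:reduction}. In \Cref{se:ranks} we bound the ranks of the powers of $\xi_{m,\beta}$ on $V_{k,2}$, from above for $\beta=0$ and from below for $\beta=-1$. We deduce \Cref{th:gap} and \Cref{co:false} in \Cref{se:conjecture}. Two hypergeometric sums are evaluated in \Cref{se:appendix}.

\section{Lifts to symmetric algebras}\label{se:lifts}

Let $U$ be a vector space with basis $u_1,u_2,\dots$. Following \cite[Section~2]{TW}, the \textit{degree-less lift} of a linear map $\phi:\Sym^aU\to\Sym^bU$ is the operator
\[
\Psi(\phi)=\sum_{|\gamma|=a}\phi(u^\gamma)\,\frac{\partial^\gamma}{\gamma!}
\]
on $\Sym U$. If $a=0$, it is multiplication by $\phi(1)$. If $a=1$, it is the derivation which extends $\phi$. In particular, $\xi_{\alpha,\beta}=\Psi(\zeta_{\alpha,\beta})$ is a derivation of $\Sym V$ which maps $V_{k,r}$ to $V_{k,r+1}$.

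For $\phi,\psi:U\to U$ and $u\in U$ we have
\begin{equation}\label{eq:commutators}
[\Psi(\phi),\Psi(\psi)]=\Psi([\phi,\psi])\qquad\text{and}\qquad[\Psi(\phi),u]=\phi(u).
\end{equation}
Thus a relation in degree one gives a commutator relation in all degrees. A scalar commutator gives a splitting, in the following form.

\begin{lemma}\label{le:split}
Let $N$ be a locally nilpotent derivation of a commutative $K$-algebra $T$, and let $u\in T$ satisfy $[N,u]=1$. Then $T$ is the polynomial ring in $u$ over $\ker N$.
\end{lemma}

\begin{proof}
If $h_0,\dots,h_d\in\ker N$, then $N^d(\sum_i h_iu^i)=d!\,h_d$. Hence the powers of $u$ are linearly independent over $\ker N$. If $N^{d+1}h=0$, then $N^dh\in\ker N$ and $N^d$ kills $h-u^dN^d(h)/d!$. By induction on $d$, the powers of $u$ span $T$ over $\ker N$.
\end{proof}

For the rest of this section, $m\geq 2$, $\ell=2$ and $q\neq-1$. Let $U\leq K[x,y]$ be the span of the monomials
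\[
u_{a,b}=\frac{x^ay^b}{a!\,b!},\qquad a+b\equiv 1\pmod m,
\]
and let $S=\Sym U$. The $\chi$-component of $K[x_1,y_1,\dots,x_n,y_n]$ consists of the symmetric polynomials whose monomials have degree $1$ modulo $m$ in each pair $(x_j,y_j)$. We identify it with $\Sym^nU$ by sending a product $f_1\cdots f_n$ to $\sum_{\sigma\in\sym{n}}\prod_j f_{\sigma(j)}(x_j,y_j)$.

Let $\mathcal G$ be the set of monomials $g=X^aY^b$ whose degree is a positive multiple of $m$. For $g\in\mathcal G$, define $D_g:U\to U$ by $D_g=(1+q\vartheta)\partial_x^a\partial_y^b$, where $\vartheta$ multiplies a homogeneous polynomial by its degree. Under our identification, the operators \eqref{eq:operators} become the lifts $\Psi(D_g)$, while $\sE=\Psi(y\partial_x)$ and $\sF=\Psi(x\partial_y)$. We have
\[
[D_g,D_{g'}]=q(\deg g-\deg g')D_{gg'},
\]
and the commutator of $D_g$ with $y\partial_x$ or $x\partial_y$ is a multiple of some $D_{g'}$ with $\deg g'=\deg g$. By \eqref{eq:commutators}, the lifts satisfy the same relations. Moreover, $[\sE,\sF]$ acts on a bihomogeneous element as its $y$-degree minus its $x$-degree.

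It is convenient to let derivations and homomorphisms act coefficientwise on the series $f=\sum u_{a,b}X^aY^b$. With $\vartheta=X\partial_X+Y\partial_Y$, we then have
\begin{equation}\label{eq:series}
\Psi(D_g)f=g\cdot(1+q\vartheta)f\qquad\text{and}\qquad\sF f=Y\partial_Xf.
\end{equation}

Write $v=u_{0,1}$ and $v'=u_{1,0}$. All our derivations extend to $S[v^{-1}]$. Let $T$ be the subalgebra of $S[v^{-1}]$ killed by $\sE$ and by all the $\Psi(D_g)$. Define an algebra homomorphism $\rho:S[v^{-1}]\to K[v^{\pm1}]\otimes\Sym V$ by
\[
\rho(f)=vY+\phi,\qquad\text{where }\phi=\sum_{k\geq1}c_kX^{1+mk}.
\]
Thus $\rho$ fixes $v$, sends $u_{1+mk,0}$ to $c_k$ for $k\geq 1$, and kills the other $u_{a,b}$.

\begin{lemma}\label{le:slice}
The restriction of $\rho$ to $T$ is an isomorphism onto $K[v^{\pm1}]\otimes\Sym V$.
\end{lemma}

\begin{proof}
Fix $k$, and let $T_0$ be the algebra generated by $v^{-1}$ and the $u_{a,b}$ with $a+b\leq 1+mk$. It is stable under $\sE$ and the $\Psi(D_g)$, which act on it locally nilpotently, and $\Psi(D_g)$ acts as zero if $\deg g>mk$.

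List the $g=X^aY^b\in\mathcal G$ of degree at most $mk$ by decreasing degree, and within each degree by increasing $b$. Suppose that there are $p-1$ of them. If $g$ is the $i$th, put
\[
N_i=\Psi(D_g)\qquad\text{and}\qquad w_i=\frac{u_{a,b+1}}{(1+q)v}.
\]
Put also $N_p=\sE$ and $w_p=v'/v$. Every $N_i$ kills $v$, so $[N_i,w_i]=1$ by \eqref{eq:commutators}. If $\deg g'\geq\deg g$, then $D_{g'}u_{a,b+1}$ is zero unless $g'=g$ or $g'=X^{a-1}Y^{b+1}$. Every $D_{g'}$ kills $v'$. Hence $N_jw_i=0$ for $j<i$. The relations above show that, for $j<i$, the commutator $[N_j,N_i]$ lies in the span of $N_1,\dots,N_{i-1}$.

Let $T_i$ be the common kernel of $N_1,\dots,N_i$ on $T_0$. We have shown that $T_{i-1}$ contains $w_i$ and is stable under $N_i$. By \Cref{le:split}, it is the polynomial ring $T_i[w_i]$. Therefore $T_0$ is the polynomial ring $T_p[w_1,\dots,w_p]$. Since the $w_i$ generate the kernel of $\rho$ on $T_0$, the map $\rho$ takes $T_p=T\cap T_0$ isomorphically onto $K[v^{\pm1},c_1,\dots,c_k]$. We conclude by taking the union over all $k$.
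\end{proof}

Let $\beta=mq/(1+q)$, and extend $\xi=\xi_{m,\beta}$ to $K[v^{\pm1}]\otimes\Sym V$ by $\xi v=0$.

\begin{lemma}\label{le:residual}
If $h\in S[v^{-1}]$ is killed by all the $\Psi(D_g)$, then so is $\sF h$, and $\rho(\sF h)=-v^{-1}\xi\rho(h)$.
\end{lemma}

\begin{proof}
The first claim follows from the commutator relations. For the second, write
\[
\frac{\phi'}{(1+q)v}=\sum_{i\geq1}\gamma_iX^{mi}
\qquad\text{and}\qquad
\Theta=\rho\circ\sF-\sum_{i\geq1}\gamma_i\,\rho\circ\Psi(D_{X^{mi}}).
\]
The last sum is finite on each element. By \eqref{eq:series},
\[
\Theta f=Y\phi'-\frac{\phi'}{(1+q)v}\Bigl((1+q)vY+(1+q\vartheta)\phi\Bigr)
=-\frac{1}{v}\,\phi'\cdot\frac{(1+q\vartheta)\phi}{1+q}.
\]
The last two factors are $\sum_i(1+mi)c_iX^{mi}$ and $\sum_j(1+\beta j)c_jX^{1+mj}$. Hence $\Theta f=-v^{-1}\xi\rho(f)$. So $\Theta$ and $-v^{-1}\xi\circ\rho$ agree on $U$. Both satisfy the Leibniz rule with respect to $\rho$, so they are equal. Finally, $\Theta h=\rho(\sF h)$ by the assumption on $h$.
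\end{proof}

\begin{proof}[Proof of \Cref{th:reduction}]
Grade $S[v^{-1}]$ by the degree in the symmetric algebra, the $y$-degree and the $x$-degree. The map $\rho$ is graded if $v$ has degree $(1,1,0)$ and $c_i$ has degree $(1,0,1+mi)$. Let $T'$ be the component of $T$ of degree $(n,n-r,mk+r)$. By \Cref{le:slice}, $\rho$ maps $T'$ isomorphically onto $v^{n-r}V_{k,r}$. By definition, $\mu_q(n-r,mk+r)=\dim(T'\cap S)$.

Let $h\in T'$. Then $\sE h=0$ and $[\sE,\sF]h=(s-1)h$, so the usual calculation in $\mathfrak{sl}_2$ gives $\sE\sF^sh=0$. By \Cref{le:residual}, we have $\sF^sh\in T$ and $\rho(\sF^sh)=(-v)^{-s}\xi^s\rho(h)$. Thus $\sF^sh=0$ if and only if $\xi^s\rho(h)=0$.

It remains to show that $h\in S$ if and only if $\sF^sh=0$. If $h\in S$, then $h$ lies in a finite-dimensional $\mathfrak{sl}_2$-module, so $\sF^sh=0$. Otherwise $h=h_0v^{-p}$ with $p\geq1$ and $h_0\in S\setminus vS$. Since $\sF v=v'$, we obtain
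\[
v^{p+s}\,\sF^sh\equiv(-1)^s\,p(p+1)\cdots(p+s-1)\,(v')^sh_0\pmod{vS}.
\]
The right side is non-zero in the integral domain $S/vS$, so $\sF^sh\neq0$.
\end{proof}

\section{Application to quadratic polynomials}\label{se:ranks}

\subsection{The exponential of $\xi_{\alpha,\beta}$}

Let $\xi=\xi_{\alpha,\beta}$. It is locally nilpotent, since $V_{k,r}=0$ for $r>k$. Hence $\exp(t\xi)$ is an algebra automorphism of $(\Sym V)[t]$. We write $c_i(t)=\exp(t\xi)c_i$ and
\[
A=\sum_{i\geq1}(1+\alpha i)c_iz^i,\qquad B=\sum_{i\geq1}(1+\beta i)c_iz^i.
\]
As usual, $[z^i]$ extracts the coefficient of $z^i$.

\begin{lemma}\label{le:Lagrange}
For every $i\geq1$,
\[
(1+\beta i)\,c_i(t)=\frac1i\,[z^{i-1}]\;\frac{dB}{dz}\,(1-tB)^{-\alpha i-2}(1-tA)^{-\beta i}.
\]
\end{lemma}

\begin{proof}
Let $A_t$ and $B_t$ be obtained from $A$ and $B$ by replacing each $c_i$ with $c_i(t)$, and let $\theta=z\partial_z$. The definition of $\xi$ says that $\partial_t\sum_ic_i(t)z^i=A_tB_t$. Since $(1+\alpha\theta)B_t=(1+\beta\theta)A_t$, we get
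\[
\partial_tA_t=(1+\alpha\theta)(A_tB_t)=A_t^2+(\beta A_t+\alpha B_t)\,\theta A_t,
\]
and in the same way $\partial_tB_t=B_t^2+(\beta A_t+\alpha B_t)\,\theta B_t$.

Let $Z=Z(z,t)$ be the formal power series solution of
\[
\partial_tZ=-Z\cdot\bigl(\beta A_t(Z)+\alpha B_t(Z)\bigr),\qquad Z(z,0)=z.
\]
By the chain rule, the $t$-derivatives of $A_t(Z)$ and $B_t(Z)$ are their squares. Therefore
\[
A_t(Z)=\frac{A}{1-tA},\qquad B_t(Z)=\frac{B}{1-tB},\qquad Z=z(1-tA)^{\beta}(1-tB)^{\alpha}.
\]
The formal residue is invariant under the substitution of $Z$ for $z$, so the $i$th coefficient of $B_t$ is $\frac1i\Res_z Z^{-i}\,d\bigl(B/(1-tB)\bigr)$. This is the stated formula.
\end{proof}

Fix integers $e\geq1$ and $k\geq e+3$, and put $s=k-e-2$. We give $c_i$ \textit{excess} $i-1$, so that $V_{k,r}$ is homogeneous of excess $k-r$. For a partition $\pi$ with all parts at least $2$, let $c_\pi$ be the product of the corresponding variables. We write $|\pi|$ for the sum of the parts, $l(\pi)$ for their number, and $\pi!$ for the product of the factorials of their multiplicities. The excess of $\pi$ is that of $c_\pi$, namely $|\pi|-l(\pi)$.

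Now specialise $c_1$ to any non-zero scalar. This specialisation is injective on each $V_{k,r}$. Define the vector $\omega_\pi\in K^{k-1}$ by letting $\omega_\pi(i)$ be the coefficient of $c_\pi$ in $c_i(1)c_{k-i}(1)$. It is \textit{symmetric}, that is, $\omega_\pi(i)=\omega_\pi(k-i)$.

\begin{lemma}\label{le:rows}
The rank of $\xi^s$ on $V_{k,2}$ is the dimension of the span of the $\omega_\pi$ with $\pi$ of excess $e$. It is also the dimension of the span of the $\omega_\pi$ with $\pi$ of excess at most $e$.
\end{lemma}

\begin{proof}
Each $h\in V_{k,2}$ can be written uniquely as $\sum_{i=1}^{k-1}h_ic_ic_{k-i}$ with $(h_i)$ symmetric. The part of $\exp(\xi)h$ of excess $w$ is $\xi^{k-w-2}h/(k-w-2)!$. So $\xi^{k-w-2}h=0$ if and only if $\sum_ih_i\omega_\pi(i)=0$ for all $\pi$ of excess $w$. If this holds for $w=e$, then it holds for all $w\leq e$. The standard bilinear form is non-degenerate on symmetric vectors, which gives both claims.
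\end{proof}

\subsection{An upper bound for $\beta=0$}

We write $X^{\underline w}=X(X-1)\cdots(X-w+1)$.

\begin{proposition}\label{pr:upper}
Let $e\geq1$ and $k\geq e+3$. For every $\alpha\in K$, the rank of $\xi_{\alpha,0}^{\,k-e-2}$ on $V_{k,2}$ is at most $e$.
\end{proposition}

\begin{proof}
The minors of this map are polynomials in $\alpha$, so we may assume that $\alpha$ is an integer with $\alpha\geq e$. Let $M=\alpha+1$ and take $c_1=1$. We invert the series $y=B(z)=z+c_2z^2+\cdots$ and write the result as $z=y\exp(-L(y))$. Here $L(y)=\sum_{w\geq1}L_wy^w$, and $L_w$ is a polynomial in $c_2,c_3,\dots$ which is homogeneous of excess $w$. Changing the variable in \Cref{le:Lagrange} from $z$ to $y$ gives
\[
c_i(1)=\frac1i\,[y^{i-1}]\,\exp(iL)\,(1-y)^{-\alpha i-2}.
\]
Define
\[
\varepsilon_w(X)=[y^w]\exp(XL),\qquad
R_w(X)=\frac{(X-1)^{\underline w}}{(MX)^{\underline w}},\qquad
G(i)=\frac1i\binom{Mi}{i-1}.
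\]
For $w\leq e$, the part of $c_i(1)$ of excess $w$ is $\frac1i\binom{Mi-w}{i-1-w}\varepsilon_w(i)=G(i)R_w(i)\varepsilon_w(i)$, where both sides vanish if $w\geq i$. Thus the part of $c_i(1)c_{k-i}(1)$ of excess $e$ is $G(i)G(k-i)\Phi(i)$, where
\[
\Phi(X)=\sum_{w=0}^e\varepsilon_w(X)\,\varepsilon_{e-w}(k-X)\,R_w(X)\,R_{e-w}(k-X).
\]

We claim that the rational function $\Phi$ is bounded at infinity, in the sense that its expansion in $X^{-1}$ contains no positive power of $X$. For $0\leq w\leq e$ we have
\begin{equation}\label{eq:ratio}
R_w(X)R_{e-w}(k-X)=R_e(k-X)\prod_{l=0}^{Mk-e}\Bigl(1-\frac{w}{MX-l}\Bigr)\prod_{l=1}^{k-e-1}\Bigl(1-\frac{w}{X-l}\Bigr)^{-1}.
\end{equation}
Indeed, the two sides agree for $w=0$, and passing from $w$ to $w+1$ multiplies each of them by
\[
\frac{(X-w-1)(MX-Mk+e-w-1)}{(MX-w)(X-k+e-w)}.
\]
Since $R_e(k-X)$ is bounded at infinity, the right side of \eqref{eq:ratio} expands as $\sum_{p\geq0}X^{-p}P_p(w)$, where $P_p$ is a polynomial of degree at most $p$. Hence
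\[
\Phi(X)=\sum_{p\geq0}X^{-p}\,[y^e]\Bigl(\exp(kL)\cdot\exp(-XL)\,P_p(y\partial_y)\exp(XL)\Bigr).
\]
The series $\exp(-XL)P_p(y\partial_y)\exp(XL)$ has degree at most $p$ in $X$. This proves the claim.

For $w\geq1$, the polynomial $\varepsilon_w(X)$ is divisible by $X$. So if
\[
\Pi(X)=\prod_{l=1}^{e-1}(MX-l)\bigl(M(k-X)-l\bigr),
\]
then $\Pi\Phi$ is a polynomial in $X$. It is invariant under $X\mapsto k-X$, and by the claim it has degree at most $2(e-1)$. It is therefore a polynomial in $X(k-X)$ of degree at most $e-1$. Consequently, every $\omega_\pi$ with $\pi$ of excess $e$ lies in the span of the $e$ vectors
\[
i\mapsto\frac{G(i)G(k-i)}{\Pi(i)}\,\bigl(i(k-i)\bigr)^d,\qquad 0\leq d\leq e-1.
\]
We conclude by \Cref{le:rows}.
\end{proof}

\subsection{A lower bound for $\beta=-1$}

For a partition $\pi$ with at least two parts, all of them at least $2$, define
\[
\Lambda_\pi=\sum_{(\sigma,\tau)}\frac{(-1)^{|\tau|-l(\tau)}}{(|\sigma|-1)!\,(|\tau|-1)!\,\sigma!\,\tau!},
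\]
where the sum is over the ordered pairs of non-empty partitions whose union, as multisets, is $\pi$.

\begin{lemma}\label{le:nonzero}
The number $\Lambda_\pi$ is non-zero in each of the following cases:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\pi=(2^w)$, where $w\geq2$ is even;
\item $\pi=(4,2^{w-3})$, where $w\geq4$ is even;
\item all parts of $\pi$ are odd.
\end{enumerate}
\end{lemma}

\begin{proof}
See \Cref{se:appendix}.
\end{proof}

\begin{proposition}\label{pr:lower}
Let $m\geq1$, $e\geq6$ and $k\geq3e-2$ be integers. The rank of $\xi_{m,-1}^{\,k-e-2}$ on $V_{k,2}$ is at least $e+\delta(e)$.
\end{proposition}

\begin{proof}
Take $c_1=-1/(1+m)$, and put $b_i=(1-i)c_i$ for $i\geq2$. The monomial $b_\pi$ is a non-zero multiple of $c_\pi$, so after rescaling we may take $\omega_\pi(i)$ to be the coefficient of $b_\pi$ in $c_i(1)c_{k-i}(1)$. We have $B=\sum_{i\geq2}b_iz^i$ and $1-A=1+z+\tilde A$, where $\tilde A=\sum_{i\geq2}\frac{1+mi}{i-1}b_iz^i$. \Cref{le:Lagrange} now reads
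\[
(1-i)\,c_i(1)=\frac1i\,[z^{i-1}]\sum_{\nu,\nu'\geq0}\binom{mi+1+\nu'}{\nu'}\binom{i}{\nu}\,\frac{dB}{dz}\,B^{\nu'}\tilde A^{\nu}(1+z)^{i-\nu}.
\]

Let $\pi$ be non-empty, with $|\pi|=N$ and $l(\pi)=l$. The monomial $b_\pi$ occurs in $\frac{dB}{dz}B^{\nu'}\tilde A^{\nu}$ only if $\nu+\nu'=l-1$. Its coefficient is then $\kappa_\nu z^{N-1}$, for a scalar $\kappa_\nu$ independent of $i$. Since $\frac{dB}{dz}B^{l-1}$ is the derivative of $B^l/l$, we have $\kappa_0=N(l-1)!/\pi!$. Moreover,
\[
\binom i\nu\,[z^{i-N}](1+z)^{i-\nu}=\binom iN\binom N\nu,
\]
where both sides vanish if $i<N$. Hence, for $i\geq2$, we have $c_i(1)=-\sum_{\pi}p_\pi(i)b_\pi$, summed over non-empty $\pi$, with
\[
p_\pi(i)=\frac{1}{i(i-1)}\binom iN\sum_{\nu=0}^{l-1}\kappa_\nu\binom N\nu\binom{mi+l-\nu}{l-1-\nu}.
\]
As $N\geq2$, this is a polynomial in $i$. Its leading term comes from $\nu=0$ and equals
\begin{equation}\label{eq:leading}
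\frac{m^{l-1}}{(N-1)!\,\pi!}\;i^{N+l-3}.
\end{equation}

Suppose that $\pi$ has at least two parts and even excess $w=N-l$. For $2\leq i\leq k-2$,
\[
\omega_\pi(i)=\sum_{(\sigma,\tau)}p_\sigma(i)\,p_\tau(k-i),
\]
with the same range of summation as in $\Lambda_\pi$. The right side is a polynomial in $i$ which is invariant under $i\mapsto k-i$. By \eqref{eq:leading}, its degree is at most $N+l-6$, and its coefficient of $i^{N+l-6}$ is $-m^{l-2}\Lambda_\pi$. So if $\Lambda_\pi\neq0$, it is a polynomial in $i(k-i)$ of degree exactly
\[
d(\pi)=\tfrac12w+l-3.
\]
By \Cref{le:nonzero}, the following degrees are attained by partitions of excess at most $\bar e$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The partitions $(2^w)$ give the degrees $\frac32w-3$ for $w=2,4,\dots,\bar e$.
\item The partitions $(4,2^{w-3})$ give the degrees $\frac32w-5$ for $w=4,6,\dots,\bar e$.
\item Every $d$ with $2\leq d\leq\bar e-3$ and $d\equiv2\pmod3$ is attained. If $d$ is odd, take $(3^l)$ with $d=2l-3$, which has excess $d+3$. If $d$ is even, take $(5,3^{l-1})$ with $d=2l-2$, which has excess $d+4$.
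\end{enumerate}
The degrees in (i), (ii) and (iii) are congruent modulo $3$ to $0$, $1$ and $2$, respectively. Altogether we have
\[
\frac{\bar e}{2}+\Bigl(\frac{\bar e}{2}-1\Bigr)+\Bigl\lfloor\frac{\bar e-2}{3}\Bigr\rfloor=e+\delta(e)-1
\]
distinct degrees, each at most $\frac32\bar e-3\leq\lfloor k/2\rfloor-2$. The expression $i(k-i)$ takes $\lfloor k/2\rfloor-1$ distinct values for $2\leq i\leq k-2$. Therefore the corresponding vectors $\omega_\pi$ are linearly independent, even after restriction to this range of $i$.

Finally, $p_{(2)}=1$ and $c_1(1)=c_1$. So $\omega_{(2)}(i)=0$ for $2\leq i\leq k-2$, while $\omega_{(2)}(1)=-c_1\neq0$. This provides one more independent vector, and \Cref{le:rows} completes the proof.
\end{proof}

\begin{example}\label{ex:small}
Let $e=6$ and $k=16$, so that $\dim V_{16,2}=8$. The proof above uses $\omega_{(2)}$ and the six vectors in \Cref{tab:degrees}. Thus $\xi_{m,-1}^8$ has rank at least $7$ on $V_{16,2}$. By \Cref{pr:upper}, the rank of $\xi_{m,0}^8$ is at most $6$.
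\end{example}

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
$\pi$ & $(2^2)$ & $(4,2)$ & $(5,3)$ & $(2^4)$ & $(4,2^3)$ & $(2^6)$\\
\midrule
excess & $2$ & $4$ & $6$ & $4$ & $6$ & $6$\\
$d(\pi)$ & $0$ & $1$ & $2$ & $3$ & $4$ & $6$\\
\bottomrule
\end{tabular}
\vspace{4pt}
\caption{The partitions with at least two parts used when $e=6$.}
\label{tab:degrees}
\end{table}

\section{Application to the conjecture of Bergeron, Borie and Thi\'ery}\label{se:conjecture}

We use the following standard observation twice. If a matrix has entries in $\overline{\Q}[t]$, then its rank at a transcendental value of $t$ is at least its rank at any rational value of $t$.

\begin{proof}[Proof of \Cref{th:gap}]
We apply \Cref{th:reduction} with $r=2$, so that $s=n-mk-3=k-e-2$, which is positive. It shows that the difference in question equals the rank of $\xi_{m,\beta}^s$ on $V_{k,2}$ minus the rank of $\xi_{m,0}^s$ on $V_{k,2}$, where $\beta=mq/(1+q)$. Since $\beta$ is transcendental, the first rank is at least that of $\xi_{m,-1}^s$. It is therefore at least $e+\delta(e)$, by \Cref{pr:lower}. The second rank is at most $e$, by \Cref{pr:upper}.
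\end{proof}

\begin{proof}[Proof of \Cref{co:false}]
Fix a multidegree and an isotypic component for $G(m,n)$. The corresponding part of $\Har_q$ is the kernel of a matrix with entries in $\overline{\Q}[q]$, so its dimension is at most that of the same part of $\Har_0$. The elements of $\Har_q$ which involve only the first two sets of variables form the space $\Har_q$ for $\ell=2$, and this is a sum of multihomogeneous parts. Hence it is enough to bound the difference of the dimensions of the $\chi$-components when $\ell=2$.

By the representation theory of $\mathfrak{sl}_2$, the $\chi$-component of $\Har_q$ has dimension
\[
\sum_{\lambda_1\geq\lambda_2}(\lambda_1-\lambda_2+1)\,\mu_q(\lambda_1,\lambda_2).
\]
The observation above also gives $\mu_q(\lambda_1,\lambda_2)\leq\mu_0(\lambda_1,\lambda_2)$ for all $(\lambda_1,\lambda_2)$. So \Cref{th:gap} yields
\begin{equation}\label{eq:defect}
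\dim\Har_0-\dim\Har_q\geq\sum_{(e,k)}\delta(e)\,(k-e-2),
\end{equation}
where the sum is over the pairs with $e\geq6$, $k\geq3e-2$ and $n=(m+1)k-e+1$. All its terms are non-negative. An integer $e\geq6$ occurs in such a pair if and only if
\[
e\equiv1-n\pmod{m+1}\qquad\text{and}\qquad n\geq(3m+2)e-2m-1.
\]

If $n=16m+11$, we take $(e,k)=(6,16)$. If $n\geq3m^2+24m+15$, then the inequality holds for all $e\leq m+8$, and one of $8,9,\dots,m+8$ satisfies the congruence. In both cases $\delta(e)>0$, so the right side of \eqref{eq:defect} is positive.

For large $n$, consider the $e$ which satisfy the congruence and lie between $n/(6m+4)$ and $n/(3m+2)$. All of them occur in \eqref{eq:defect}. Their number grows linearly with $n$, and each contributes at least $\delta(e)(2e-4)$, where $\delta(e)\geq e/3-3$. This gives the bound $Cn^3$.
\end{proof}

\begin{example}\label{ex:B43}
Take $m=2$ in \Cref{ex:small}, so that the group is $B_{43}$. Then $\mu_0(41,34)\geq2$, whereas $\mu_q(41,34)\leq1$ for formal $q$ and for $q=-1/3$.
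\end{example}

\begin{remark}\label{re:subgroups}
An analogue of the conjecture for the subgroups $G(m,p,n)$ is suggested in \cite[Section~2]{BBT}. For $p<m$, the homogeneous invariants of $G(m,p,n)$ which are not invariants of $G(m,n)$ have degree at least $nm/p\geq2n$. The harmonics in \Cref{th:gap} have degree $n+mk<2n$, so they are killed by any operator which lowers the degree by $2n$ or more. Thus the diagonal version of this analogue fails as well when $p<m$, however the additional invariants are deformed by operators of the same degree.
\end{remark}

\begin{remark}\label{re:limits}
\Cref{th:reduction} needs $m\geq2$, because it relies on the lowest homogeneous part of $U$ being the span of $x$ and $y$. Our results therefore say nothing about the symmetric group $\sym{n}=G(1,n)$. We also do not claim that $16m+11$ is the smallest rank in which the conjecture fails.
\end{remark}

\appendix

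\section{Proof of \Cref{le:nonzero}}\label{se:appendix}

Write $(a)_\nu=a(a+1)\cdots(a+\nu-1)$. For positive rational numbers $a,b$ and an integer $p\geq0$, let
\[
\Delta(2p;a,b)=\sum_{\nu+\nu'=2p}\frac{(-1)^\nu}{\nu!\,\nu'!\,(a)_\nu(a)_{\nu'}(b)_\nu(b)_{\nu'}}.
\]
The terminating form of Dixon's identity \cite[Section~3.1]{Bai} states that
\[
\sum_{\nu=0}^{2p}\frac{(-2p)_\nu(a')_\nu(b')_\nu}{\nu!\,(1-2p-a')_\nu(1-2p-b')_\nu}
=\frac{(2p)!\,(a')_p(b')_p(a'+b')_{2p}}{p!\,(a'+b')_p(a')_{2p}(b')_{2p}}.
\]
If $a'=1-2p-a$ and $b'=1-2p-b$, the left side is $(2p)!\,(a)_{2p}(b)_{2p}\,\Delta(2p;a,b)$. Simplifying the right side gives
\begin{equation}\label{eq:Dixon}
\Delta(2p;a,b)=\frac{(-1)^p\,(a+b+2p-1)_p}{p!\,(a)_p(b)_p(a)_{2p}(b)_{2p}}\neq0.
\end{equation}

\begin{proof}[Proof of \Cref{le:nonzero}]
In (i), we have $\tau=(2^{\nu+1})$ and $\sigma=(2^{\nu'+1})$ with $\nu+\nu'=w-2$. Since $(\nu+1)!\,(2\nu+1)!=4^\nu\,\nu!\,(2)_\nu(\tfrac32)_\nu$, we obtain
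\[
\Lambda_\pi=\sum_{\nu+\nu'=w-2}\frac{(-1)^{\nu+1}}{(\nu+1)!\,(2\nu+1)!\,(\nu'+1)!\,(2\nu'+1)!}
=-\frac{\Delta(w-2;2,\tfrac32)}{4^{w-2}}.
\]
This is non-zero by \eqref{eq:Dixon}.

In (ii), one of $\sigma$ and $\tau$ is $(2^{\nu+1})$ and the other is $(4,2^{\nu'})$, with $\nu+\nu'=w-4$. Both orders contribute with the sign $(-1)^{\nu+1}$, because $w$ is even. Therefore
\begin{align*}
\Lambda_\pi&=2\sum_{\nu+\nu'=w-4}\frac{(-1)^{\nu+1}}{(\nu+1)!\,(2\nu+1)!\,\nu'!\,(2\nu'+3)!}\\
&=-4\sum_{\nu+\nu'=w-4}\frac{(-1)^\nu\,(2\nu+3)}{\nu!\,(2\nu+3)!\,\nu'!\,(2\nu'+3)!}.
\end{align*}
As $\nu\equiv\nu'\pmod2$, averaging over the exchange of $\nu$ and $\nu'$ replaces the factor $2\nu+3$ in the numerator by $\nu+\nu'+3=w-1$. Using $(2\nu+3)!=6\cdot4^\nu(2)_\nu(\tfrac52)_\nu$, we find that
\[
\Lambda_\pi=-\frac{w-1}{9\cdot4^{w-4}}\,\Delta(w-4;2,\tfrac52),
\]
which is again non-zero by \eqref{eq:Dixon}.

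In (iii), the integer $|\tau|-l(\tau)$ is always even, so every term of $\Lambda_\pi$ is positive.
\end{proof}

\end{document}
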